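\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\partial}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{Stable embeddings of $3$-manifolds in the $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed oriented $3$-manifold $M$ embeds stably in $S^4$ if there is a $3$-manifold $N$ such that both $N$ and $M\cs N$ embed smoothly. We show that this happens if and only if the punctured manifold embeds and the linking form of $M$ is hyperbolic. In particular, the Poincar\'e homology sphere embeds stably. For this manifold we construct a suitable $N$ with first Betti number $4$, and we show that no smaller value is possible. We also compute the group of $3$-manifolds that embed after puncturing, modulo those that embed; it is isomorphic to $(\Z/2)^\infty\oplus(\Z/4)^\infty$. These results come from a theorem that holds for all closed oriented $3$-manifolds: a single $3$-manifold occurs as a cross-section of both $M_0\times I$ and $M_1\times I$ if and only if the linking forms of $M_0$ and $M_1$ agree up to hyperbolic summands.
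\end{abstract}

\tableofcontents

\section{Introduction}

A closed oriented $3$-manifold $M$ that embeds smoothly in $S^4$ divides the sphere into two regions, and these regions impose strong restrictions on $M$. Hantzsche \cite{Han} showed that the torsion subgroup of $H_1(M)$ must be a direct double, and Kawauchi and Kojima \cite{KK} showed that the linking form on it must be \emph{hyperbolic}, i.e.\ the group splits into two summands on each of which the form vanishes. Many manifolds that pass this test still fail to embed. They have been excluded by the Rochlin invariant, by Casson--Gordon signatures \cite{GL}, by Donaldson's diagonalization theorem \cite{Donald}, and by Heegaard Floer correction terms \cite{Mei}. To decide which $3$-manifolds embed is Problem 3.20 of Kirby's list \cite{Kir}; see \cite{BB} for a survey. It is much easier to embed the punctured manifold $M^\circ$, the complement of an open ball in $M$. By Zeeman's theorem on twist spinning \cite{Ze}, $M^\circ$ embeds whenever $M$ is a cyclic branched cover of a knot, although there are obstructions here as well \cite{Ep,Ka}.

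The manifolds that embed are closed under connected sum, so the embedding problem has a stable form. We say that $M$ \emph{embeds stably} if $M\cs N$ embeds smoothly in $S^4$ for some $N$ that itself embeds smoothly in $S^4$. Which manifolds embed stably, and which of the obstructions above survive? Meier \cite[\S1]{Mei} raises the possibility that certain branched covers embed stably without embedding, in connection with the corresponding cancellation problem for doubly slice knots \cite{Liv,Or}. To our knowledge, no characterization of the manifolds that embed stably has been given.

In this paper we give one. There are two evident necessary conditions, and they turn out to be sufficient:

\begin{theorem}[Theorem \ref{T: stable}]
A closed oriented $3$-manifold $M$ embeds stably in $S^4$ if and only if $M^\circ$ embeds smoothly in $S^4$ and the linking form of $M$ is hyperbolic.
\end{theorem}

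For example, every Brieskorn homology sphere embeds stably, and so does $L(7,1)\cs-L(7,2)$. A manifold that embeds stably need not bound a rational homology ball or have vanishing Rochlin invariant. In the most familiar case we can say exactly how large $b_1(N)$ has to be:

\begin{theorem}[Theorem \ref{T: Poincare}]
Let $\Sigma$ be the Poincar\'e homology sphere. There is a $3$-manifold $N$ with $H_1(N)\cong\Z^4$ such that $N$ and $\Sigma\cs N$ both embed smoothly in $S^4$. No $N$ with $b_1(N)<4$ has this property.
\end{theorem}

The manifolds $M$ for which $M^\circ$ embeds form a group $\mc E$ modulo those that embed. It is the analogue for $3$-manifolds of the double concordance group of knots, and it can be computed completely. Below, $W(\F_p)$ is the Witt group of the field with $p$ elements.

\begin{theorem}[Theorem \ref{T: group}]
The linking form induces an isomorphism
\[
\mc E\;\cong\;\bigoplus_{p\text{ odd}}\ \bigoplus_{k\geq1}W(\F_p)\ \oplus\ \bigoplus_{k\geq 2}\Z/2 .
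\]
In particular, $\mc E\cong(\Z/2)^\infty\oplus(\Z/4)^\infty$.
\end{theorem}

All of this rests on a result that needs no embedding hypothesis. We call $N$ a \emph{cross-section} of $M$ if it embeds in $M\times I$ so as to meet the cylinder over some ball of $M$ in a single horizontal ball (Definition \ref{D: cross}). Such an embedding is essentially an invertible cobordism. Ruberman \cite{Ru} used invertible homology cobordisms to replace an arbitrary $3$-manifold by a hyperbolic one. Once the homology is allowed to grow, cross-sections become far more plentiful:

\begin{theorem}[Theorem \ref{T: common}]
Two closed oriented $3$-manifolds have a common cross-section if and only if their linking forms become isometric after adding hyperbolic forms.
\end{theorem}

The proof has an algebraic step and a geometric step. The algebraic step resembles Friedman's classification of disk knots with a given boundary \cite{Fr}. There, each disk carries a Seifert form that is nonsingular only over $\Q$, and for a simple disk this form determines the torsion pairing of the boundary. Two disks are compared by gluing them, which gives a unimodular form, and this form is then absorbed by a connected sum that leaves the boundary unchanged. We glue the lattices of two surgery presentations and obtain two framed links with equal linking matrices. The resulting lemma is classical \cite{KP,Du}, and it also underlies Matveev's classification of $3$-manifolds up to Borromean surgery \cite{Mat}.

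The geometric step is the new one. Given two framed links with the same linking matrix, we build a single surgery diagram that can be read as an enlargement of either of them by two unlinks. This requires four sublinks of the diagram to have prescribed types. Three of the conditions are arranged directly. The fourth is arranged by the $\Delta$-moves of Matveev \cite{Mat} and Murakami--Nakanishi \cite{MN}. A $\Delta$-move disappears when any one of its three strands is deleted, and we place the strands so that each of the first three sublinks misses one of them.

We do not address the question of which punctured manifolds embed. Our manifolds $N$ have positive first Betti number, as in general they must, so the results do not decide the cancellation problem for knots. We also note that the ambient manifold is always $S^4$; for the different notion of stabilization in which one adds copies of $S^2\times S^2$, see \cite{KiKi}.

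Section \ref{S: basics} collects what we need about linking forms and cross-sections, including the algebraic step. Section \ref{S: stable} proves the main theorems, taking the geometric step for granted. In Section \ref{S: realize} we determine which linking forms occur and compute $\mc E$. The geometric step is carried out in Section \ref{S: links}, which is independent of Sections \ref{S: stable} and \ref{S: realize}.

\section{Linking form basics}\label{S: basics}

Unless we say otherwise, $3$-manifolds are closed, connected and oriented, embeddings are smooth, and homology has integer coefficients. We write $-M$ for $M$ with the opposite orientation and $S^3(L)$ for the result of surgery on a framed link $L$. An unlink is \emph{split from} $L$ if its components bound disjoint disks in $S^3-L$.

A \emph{linking form} is a nonsingular symmetric pairing $\lambda\colon T\times T\to\Q/\Z$ on a finite abelian group. The linking form $\lambda_M$ of a $3$-manifold is defined on the torsion subgroup of $H_1(M)$. We call $\lambda$ \emph{hyperbolic} if $T=G\oplus G'$ with $\lambda$ vanishing on $G$ and on $G'$. In that case $G'$ is dual to $G$, so $\lambda$ is an orthogonal sum of the forms
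\[
h_q=\begin{pmatrix}0&1/q\\1/q&0\end{pmatrix}\quad\text{on }(\Z/q)^2 .
\]
Two linking forms are \emph{stably isometric} if they become isometric after a hyperbolic form is added to each.

\begin{lemma}\label{L: cancel}
A linking form that is stably isometric to the zero form is hyperbolic.
\end{lemma}

\begin{proof}
We work one prime at a time and use the classification of linking forms. For odd $p$, a form on a $p$-group is an orthogonal sum over $k\geq1$ of forms on free $\Z/p^k$-modules, and it is classified by the nonsingular forms over $\F_p$ that these summands induce \cite{Wa}. It is hyperbolic exactly when all the forms over $\F_p$ are, so the claim follows from Witt cancellation.

By \cite[Theorem 4.1]{KK}, a form on a $2$-group $T$ is classified by the group $T$ together with the arguments of the Gauss sums
\[
\sum_{x\in T}\exp\bigl(2\pi i\,2^{k-1}\lambda(x,x)\bigr),\qquad k\geq1,
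\]
where a sum that vanishes is assigned the argument $\infty$. These sums are multiplicative, and they are positive for hyperbolic forms. Suppose that $\lambda\perp h\cong h'$ with $h$ and $h'$ hyperbolic. Then $T$ is a direct double and every Gauss sum of $\lambda$ is positive. So $\lambda$ has the same invariants as the hyperbolic form on $T$.
\end{proof}

\begin{definition}\label{D: cross}
A $3$-manifold $N$ is a \emph{cross-section} of $M$ if there is an embedding $N\subset M\times(-1,1)$ and a $3$-ball $B\subset M$ such that $N\cap(B\times[-1,1])=B\times 0$, with the orientations of $N$ and $M$ agreeing on $B$.
\end{definition}

A cross-section is homologous to $M\times0$, so it separates the two ends of $M\times[-1,1]$. Using a bicollar, we see that a cross-section of a cross-section of $M$ is a cross-section of $M$. Every cross-section of $S^3$ embeds in $S^4$.

\begin{lemma}\label{L: sum}
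If $M^\circ$ embeds in $S^4$ and $N$ is a cross-section of $M$, then $M\cs -N$ embeds in $S^4$.
\end{lemma}

\begin{proof}
Take $M^\circ=M-\operatorname{int}B$ and thicken its embedding to one of $M^\circ\times[-1,1]$. This product contains $N^\circ=N-\operatorname{int}(B\times0)$. The union
\[
(M^\circ\times\{-1\})\ \cup\ (\bd B\times[-1,0])\ \cup\ N^\circ,
\]
with its corners rounded, is a copy of $M\cs-N$.
\end{proof}

We will produce cross-sections by ambient surgery. For $M=S^3$, the next lemma is the usual way of embedding $3$-manifolds in $S^4$; compare \cite{GL,Donald}.

\begin{lemma}\label{L: ambient}
Let $L\cup U\cup V$ be a framed link in which each of $U$ and $V$ is a $0$-framed unlink split from $L$. Then $S^3(L\cup U\cup V)$ is a cross-section of $M=S^3(L)$.
\end{lemma}

\textbf{N.B.} The unlinks $U$ and $V$ may be linked with one another in any way, and their union need not be split from $L$.

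\begin{proof}
Each of $U$ and $V$ bounds a system of disjoint disks in $M=M\times0$. Push the interiors of the disks for $U$ into $M\times(0,1)$ and those for $V$ into $M\times(-1,0)$. Add to $M\times[-1,0]$ a tubular neighborhood of the first system, and remove a tubular neighborhood of the second. The upper boundary of the result is obtained from $M$ by surgery on $U\cup V$, using the framings that extend over the disks. These are the zero framings. For $B$, take any ball that misses all of the disks.
\end{proof}

\begin{proposition}\label{P: invariance}
If $N$ is a cross-section of $M$, then $\lambda_N$ is the orthogonal sum of $\lambda_M$ and a hyperbolic form.
\end{proposition}

\begin{proof}
Cut $M\times[-1,1]$ along $N$ into pieces $W_\pm$ containing $M\times\{\pm1\}$. Each piece retracts to $M$, so $H_1(W_\pm)=H_1(M)\oplus G_\pm$, where $G_\pm$ is the kernel of the retraction. Since $H_2(W_+)$ maps onto $H_2(M\times[-1,1])$, the Mayer--Vietoris sequence gives
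\[
0\to H_1(N)\to H_1(W_+)\oplus H_1(W_-)\to H_1(M)\to0 .
\]
Thus $H_1(N)=H_1(M)\oplus G_+\oplus G_-$, and the class $(m,g_+,g_-)$ maps to $m+g_\pm$ in $H_1(W_\pm)$.

The intersection forms of $W_\pm$ vanish, as these manifolds lie in $M\times[-1,1]$. When a $4$-manifold $W$ has zero intersection form, the linking form of $\bd W$ vanishes on the torsion classes that die in $H_1(W)$. Indeed, two such classes determine rational $2$-cycles in $W$, and up to sign the intersection number of these cycles reduces to the linking number modulo $\Z$. Applying this to $W_+$, we find that
\[
\lambda_N\bigl((m,0,g_-),(m',0,g_-')\bigr)=\lambda_M(m,m')
\]
for torsion classes. The corresponding formula with $G_+$ follows from $W_-$. So the torsion subgroups of $G_+$ and $G_-$ are isotropic and orthogonal to the torsion subgroup of $H_1(M)$, on which $\lambda_N$ restricts to $\lambda_M$.
\end{proof}

We close this section with the algebraic step. As we noted above, the statement is classical. We include the proof by gluing.

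\begin{lemma}\label{L: glue}
If $M_0$ and $M_1$ have the same first Betti number and isometric linking forms, then they are obtained by surgery on framed links with the same linking matrix.
\end{lemma}

\begin{proof}
Choose a surgery presentation for each $M_i$. Its linking matrix defines a lattice, which is the sum of a radical of rank $b_1(M_i)$ and a nondegenerate lattice $\Lambda_i$. Let $\Lambda_i^*\subset\Lambda_i\otimes\Q$ be the dual lattice. The induced form on $\Lambda_i^*/\Lambda_i$ is $\lambda_{M_i}$, up to a universal sign, so there is an isometry $\phi\colon\Lambda_0^*/\Lambda_0\to\Lambda_1^*/\Lambda_1$. Glue the two lattices along it by setting
\[
E=\{(a,b)\in\Lambda_0^*\oplus\Lambda_1^*:\phi[a]=[b]\},\qquad (a,b)\cdot(a',b')=a\cdot a'-b\cdot b' .
\]
This form is integral. If $d=|\Lambda_i^*/\Lambda_i|$, then $E$ contains $\Lambda_0\oplus\Lambda_1$ with index $d$, and the latter has determinant $\pm d^2$. So $E$ is unimodular.

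In $E\perp\Lambda_1$, consider the isotropic sublattice $D=\{((0,c),c):c\in\Lambda_1\}$. Pairing with $D$ is the map
\[
E\perp\Lambda_1\to\Lambda_1^*,\qquad ((a,b),c)\mapsto c-b,
\]
which is onto. If $D'$ is the image of a splitting of this map, then $E'=D\oplus D'$ is unimodular. Hence $E'$ is an orthogonal summand, with complement isometric to $D^\perp/D$. Now $D^\perp$ consists of the elements $((a,b),b)$ with $b\in\Lambda_1$ and $a\in\Lambda_0$, so $D^\perp/D\cong\Lambda_0$. We have shown that
\[
\Lambda_1\perp E\cong\Lambda_0\perp E' .
\]
After adding $\langle1\rangle\perp\langle-1\rangle$ to both sides, we may assume that $E$ and $E'$ are odd and indefinite, hence diagonal with entries $\pm1$ \cite[Ch.~II]{MH}. Adding a diagonal entry $\pm1$ is realized by a blow-up, and a change of basis is realized by sliding, reordering and reorienting components. None of these operations changes the $3$-manifold.
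\end{proof}

\section{Stable embeddings}\label{S: stable}

We will use the following theorem, whose proof occupies Section \ref{S: links}.

\begin{theorem}\label{T: links}
Let $L_0$ and $L_1$ be $n$-component framed links with the same linking matrix. Then $S^3(L_0)$ and $S^3(L_1)$ have a common cross-section $N$ with $H_1(N)\cong H_1(S^3(L_0))\oplus\Z^{4n}$.
\end{theorem}

\begin{theorem}\label{T: common}
Two $3$-manifolds $M_0$ and $M_1$ have a common cross-section if and only if $\lambda_{M_0}$ and $\lambda_{M_1}$ are stably isometric.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{P: invariance}.

For the converse, let $Y_q$ be the result of $0$-surgery on both components of the $(2,2q)$ torus link. This is a rational homology sphere with linking form $h_q$. Both components are unknotted, so by Lemma \ref{L: ambient}, $M\cs Y_q$ is a cross-section of $M$ for every $M$. So is $M\cs(S^1\times S^2)$, by the same lemma with $V$ empty. Passing to cross-sections of these two kinds, we may assume that $M_0$ and $M_1$ have isometric linking forms and equal first Betti numbers. Now apply Lemma \ref{L: glue} and Theorem \ref{T: links}.
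\end{proof}

\begin{theorem}\label{T: stable}
A $3$-manifold $M$ embeds stably in $S^4$ if and only if $M^\circ$ embeds in $S^4$ and $\lambda_M$ is hyperbolic.
\end{theorem}

\begin{proof}
Suppose that $N$ and $M\cs N$ embed. Then $M^\circ$ embeds, since it lies in $M\cs N$. The forms $\lambda_N$ and $\lambda_M\perp\lambda_N$ are hyperbolic by \cite{KK}, so $\lambda_M$ is hyperbolic by Lemma \ref{L: cancel}.

Conversely, suppose that $M^\circ$ embeds and that $\lambda_M$ is hyperbolic. By Theorem \ref{T: common}, $M$ and $S^3$ have a common cross-section $N$. Since $N$ is a cross-section of $S^3$, the manifold $-N$ embeds in $S^4$. Since it is a cross-section of $M$, Lemma \ref{L: sum} shows that $M\cs-N$ embeds.
\end{proof}

\begin{remark}
Theorem \ref{T: stable} remains true, with the same proof, if all embeddings are only required to be locally flat. The obstruction of \cite{KK} is homological, and a locally flat $M^\circ$ can be thickened after shrinking it slightly.
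\end{remark}

\begin{corollary}\label{C: covers}
A connected sum of cyclic branched covers of knots in $S^3$ embeds stably if and only if its linking form is hyperbolic. In particular, every Brieskorn homology sphere embeds stably.
\end{corollary}

\begin{proof}
The punctured $m$-fold cyclic branched cover of a knot is the fiber of its $m$-twist spin \cite{Ze}, and punctured embeddings can be combined by boundary connected sum. The Brieskorn sphere $\Sigma(p,q,r)$ is the $r$-fold cyclic branched cover of the $(p,q)$ torus knot.
\end{proof}

Lens spaces of odd order are double branched covers of two-bridge knots, so the corollary applies to their sums. Donald \cite{Donald} showed that such a sum embeds only if it has the form $Y\cs-Y$. Thus $L(7,1)\cs-L(7,2)$ does not embed. It does embed stably, since $2$ is a square modulo $7$ and so its linking form is hyperbolic.

We next show that the first Betti number in Theorem \ref{T: links} is not an accident of the construction.

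\begin{proposition}\label{P: four}
Let $M$ be a rational homology sphere that does not bound a smooth rational homology ball. If $N$ and $M\cs N$ embed in $S^4$, then $b_1(N)\geq4$.
\end{proposition}

\begin{proof}
We use rational coefficients, so that $N$, $N^\circ$ and $M\cs N$ have the same homology in degrees $1$ and $2$. Let $X_1,X_2$ be the two regions bounded by $N$, and let $Y_1,Y_2$ be those bounded by $M\cs N$. By the Mayer--Vietoris sequence, $H_2(N^\circ)$ maps onto the second homology of each of the four regions, and
\[
H_1(N^\circ)=A_1\oplus A_2=B_1\oplus B_2,
\]
where $A_i$ and $B_j$ are the kernels of the maps to $H_1(X_i)$ and $H_1(Y_j)$.

Suppose that $A_i\cap B_j=0$ for some $i$ and $j$. Glue $X_i$ to $Y_j$ along $N^\circ$, reversing one orientation if necessary, to obtain an oriented $4$-manifold $W$ with boundary $\pm M$. The Mayer--Vietoris sequence for this union shows that $H_2(X_i)\oplus H_2(Y_j)$ maps onto $H_2(W)$, and therefore $H_2(N^\circ)$ does too. So the intersection form of $W$ is zero. It is also nondegenerate, because $\bd W$ is a rational homology sphere, and hence $b_2(W)=0$. By duality $b_3(W)=b_1(W)$, so $\chi(W)=1-2b_1(W)$. Surgery on loops representing a basis of $H_1(W)$ now gives a manifold with $b_1=b_3=0$ and $\chi=1$. This is a rational homology ball with boundary $\pm M$, contrary to hypothesis.

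Therefore all four spaces $A_i\cap B_j$ are nonzero. Their sum is direct, so $b_1(N)\geq4$.
\end{proof}

\begin{theorem}\label{T: Poincare}
Let $\Sigma$ be the Poincar\'e homology sphere. There is a $3$-manifold $N$ with $H_1(N)\cong\Z^4$ such that $N$ and $\Sigma\cs N$ embed in $S^4$, and there is no such $N$ with $b_1(N)<4$.
\end{theorem}

\begin{proof}
Orient $\Sigma$ as $+1$-surgery on the right-handed trefoil, and regard $S^3$ as $+1$-surgery on the unknot. Theorem \ref{T: links}, with $n=1$, provides a common cross-section $-N$ with $H_1(N)\cong\Z^4$. Since $\Sigma^\circ$ is the fiber of the $5$-twist spun trefoil, Lemma \ref{L: sum} shows that $\Sigma\cs N$ embeds. On the other hand, $\Sigma$ bounds no rational homology ball, since gluing one to the $E_8$ plumbing would contradict Donaldson's theorem \cite{Donaldson}. So Proposition \ref{P: four} applies.
\end{proof}

\begin{remark}
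Any spin structure induced by an embedding in $S^4$ has Rochlin invariant zero, while $\Sigma$ has nonzero Rochlin invariant. There is no contradiction here. It follows only that the embeddings of $N$ and of $\Sigma\cs N$ induce different spin structures on $N^\circ$.
\end{remark}

Theorem \ref{T: common} has two further consequences that are worth recording. Recall that a \emph{Seifert solid} for a $2$-knot in $S^4$ is an embedded punctured $3$-manifold bounded by the knot.

\begin{corollary}
\begin{enumerate}
\item Every $3$-manifold with hyperbolic linking form receives a degree one map from a $3$-manifold that embeds in $S^4$.
\item If two $2$-knots have Seifert solids whose linking forms are stably isometric, then they have diffeomorphic Seifert solids.
\end{enumerate}
\end{corollary}

\begin{proof}
If $N$ is a cross-section of $M$, then the projection $N\to M$ has degree one. Moreover, $N^\circ$ lies in $M^\circ\times[-1,1]$ and has the same boundary as $M^\circ\times0$. So if $M^\circ$ is a Seifert solid for a $2$-knot, then so is $N^\circ$. Both statements now follow from Theorem \ref{T: common}.
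\end{proof}

\section{Realization of linking forms}\label{S: realize}

Consider the $3$-manifolds $M$ for which $M^\circ$ embeds in $S^4$. Call two of them, $M$ and $M'$, equivalent if $M\cs N\cong M'\cs N'$ for some $N$ and $N'$ that embed. The equivalence classes form an abelian group $\mc E$ under connected sum. The inverse of $M$ is $-M$, because $M\cs-M$ is the boundary of a thickening of $M^\circ$. A manifold represents zero exactly when it embeds stably.

\begin{theorem}\label{T: group}
The linking form induces an isomorphism
\[
\mc E\;\cong\;\bigoplus_{p\text{ odd}}\ \bigoplus_{k\geq1}W(\F_p)\ \oplus\ \bigoplus_{k\geq 2}\Z/2 ,
\]
where $p$ runs over the odd primes. In particular, $\mc E\cong(\Z/2)^\infty\oplus(\Z/4)^\infty$.
\end{theorem}

\begin{proof}
We first define the map. For odd $p$, the $(p,k)$ coordinate of $M$ is the Witt class of the form over $\F_p$ induced by the $\Z/p^k$-free part of $\lambda_M$, as in the proof of Lemma \ref{L: cancel}.

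By \cite{Wa}, the $2$-primary part of $\lambda_M$ is an orthogonal sum of forms on cyclic groups, hyperbolic forms, and the forms
\[
\epsilon_k=2^{-k}\begin{pmatrix}2&1\\1&2\end{pmatrix}\quad\text{on }(\Z/2^k)^2,\qquad k\geq2 .
\]
Furthermore, $\epsilon_k\perp\epsilon_k$ is hyperbolic. In our case there are no cyclic summands. Indeed, $\lambda_M\perp-\lambda_M$ is hyperbolic because $M\cs-M$ embeds. A hyperbolic form satisfies $2^{k-1}\lambda(x,x)=0$ whenever $2^kx=0$, and the generator of a cyclic summand of order $2^k$ would violate this.

We let the $k$th $\Z/2$ coordinate be the parity of the number of summands $\epsilon_k$. To see that this is well defined, consider the function $x\mapsto2^{k-2}\lambda_M(x,x)$ on the elements killed by $2^k$. It vanishes on the summands of exponent other than $2^k$. On the others it is a quadratic form with values in $\frac12\Z/\Z$, whose Arf invariant is $0$ for $h_{2^k}$ and $1$ for $\epsilon_k$. So the parity is odd exactly when this function takes the value $\frac12$ more often than the value $0$.

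All of the coordinates are additive, and they all vanish if and only if $\lambda_M$ is hyperbolic. They therefore define a homomorphism on $\mc E$, and this homomorphism is injective by Theorem \ref{T: stable}.

It remains to realize generators. The lens spaces $L(p^k,q)$ generate the $(p,k)$ summand. For the $k$th $\Z/2$ summand, choose the integer $m$ with $1-3m=(-2)^k$, and take the twist knot whose Alexander module is cyclic of order $\Delta(t)=mt^2+(1-2m)t+m$. Let $M$ be its $3$-fold cyclic branched cover, and let $\omega$ be a primitive cube root of unity. Since $\Delta(\omega)=(1-3m)\omega$, we have $H_1(M)\cong\Z[\omega]/(2^k)$, and multiplication by $\omega$ is an isometry. Together with $1+\omega+\omega^2=0$, this forces the matrix of $\lambda_M$ in the basis $1,\omega$ to be
\[
2^{-k}u\begin{pmatrix}2&-1\\-1&2\end{pmatrix}
\]
with $u$ odd. The corresponding Arf invariant is $1$. All of these manifolds embed after puncturing \cite{Ze}, so the homomorphism is onto.

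Finally, $W(\F_p)$ is $\Z/4$ for $p\equiv3\pmod4$ and $(\Z/2)^2$ for $p\equiv1\pmod4$.
\end{proof}

\section{Changing surgery links}\label{S: links}

We now prove Theorem \ref{T: links}. The links we need will be the boundary circles of a family of planar surfaces in $S^3$, and we will modify them by re-embedding the surfaces. The first two subsections provide the tools, and the third contains the construction.

We use the two simplest tree claspers of Habiro \cite{Hab}. The first consists of two disk-leaves joined by an edge, and the second of three disk-leaves joined to a node. When each disk-leaf meets a link in one point, surgery on the first is a \emph{crossing change}. Surgery on the second is a \emph{$\Delta$-move}, which inserts a Borromean tangle in three strands. We say that the move \emph{involves} the components met by the disk-leaves, counted with multiplicity. We recall two facts. If one of the disk-leaves misses a link, then surgery on the clasper does not change the isotopy type of that link, or its framing \cite[\S3]{Hab}. Also, passing a strand through a clasp is a $\Delta$-move that involves this strand and the two strands of the clasp \cite{MN}.

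\subsection{Separating sublinks}

Matveev \cite{Mat} and Murakami and Nakanishi \cite{MN} proved that links with the same linking numbers are related by $\Delta$-moves. We need some control over the components involved, and their argument provides it.

\begin{lemma}\label{L: separate}
Let $J$ be an oriented link that is partitioned into sublinks, and suppose that components of different sublinks have linking number zero. Then $J$ can be transformed into the split union of these sublinks by $\Delta$-moves, each of which involves at least two of the sublinks.
\end{lemma}

\begin{proof}
Call such $\Delta$-moves \emph{mixed}, and call two partitioned links equivalent if they are related by isotopy and mixed moves.

Fix a sign and two components $c$ and $c'$ in different sublinks. A crossing change of this sign between $c$ and $c'$ is described by a framed arc from $c$ to $c'$, along which we push out a finger and form a clasp. The clasp can be placed at any point of the arc. Any two such arcs are related by isotopy, with the ends sliding along $c$ and $c'$, and by three further operations:
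\begin{enumerate}
\item passing the arc through a strand of the link,
\item passing the arc through itself, and
\item adding a full twist to its framing.
\end{enumerate}
The first changes the resulting link by a $\Delta$-move that involves $c$, $c'$ and the strand. The second amounts to passing both strands of the finger through the clasp, so it is a composite of two such moves. For the third, swing the end of the arc once around $c'$ and then unwind it by passing it through $c'$. This leaves a curl in the arc, which is a full twist. So all three operations are realized by mixed moves, and the equivalence class of the resulting link does not depend on the arc.

The arc can be chosen to miss any given clasper. Hence a crossing change of a given sign between $c$ and $c'$ is a well-defined operation on equivalence classes. These operations commute, as they can be performed along disjoint arcs, and the two operations of opposite sign for the same pair of components are inverse to one another.

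In a diagram of $J$, we can change crossings between different sublinks so that the first sublink lies above all the others, the second lies above all the remaining ones, and so on. The result is the split union. By the hypothesis on linking numbers, the signs of the changes made between any two components add up to zero. So the operations cancel, and $J$ is equivalent to the split union.
\end{proof}

\subsection{Extending moves over a surface}

Let $F\subset S^3$ be a compact oriented surface, not necessarily connected. Curves on $F$ are given the framing induced by $F$, so their linking numbers and framings are recorded by the Seifert form on $H_1(F)$. For a properly embedded, co-oriented arc $e\subset F$, let $e^*\colon H_1(F)\to\Z$ denote intersection number with $e$.

\begin{lemma}\label{L: extend}
Let $J$ be a union of boundary circles of $F$, and suppose that each component of $F$ has a boundary circle not in $J$. Consider a crossing change $(r=2)$ or a $\Delta$-move $(r=3)$ on $J$ that involves the circles $k_1,\dots,k_r$, no three of which coincide. Let $a_1,\dots,a_r$ be disjoint arcs in $F$, with $a_i$ running from $k_i$ to $\bd F-J$. Then $F$ can be re-embedded in $S^3$ so that:
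\begin{enumerate}
\item the link $J$ changes by the given move;
\item any framed link on $F$ that misses one of the arcs $a_i$ is unchanged up to isotopy;
\item the Seifert form is unchanged if $r=3$, and it changes by $\pm(a_1^*\otimes a_2^*+a_2^*\otimes a_1^*)$ if $r=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the move by a clasper $G$ whose disk-leaves are small meridian disks of $J$. At most two of them lie on any one circle. We can therefore slide them along $J$, carrying the rest of $G$ with them, until the $i$th sits at the end of $a_i$. Next, enlarge the $i$th disk-leaf until it meets $F$ exactly in $a_i$. This does not change $G$ as a clasper for $J$, because the other end of $a_i$ is not on $J$.

The rest of $G$ is a thin neighborhood of an arc or a tripod, which we may assume meets $F$ in finitely many interior points. Each of these points can be joined to $\bd F-J$ by a path in $F$ that misses $J$ and the arcs $a_i$: if a path runs into some $a_i$, it can turn and follow alongside $a_i$ to the end that is not on $J$. Push $G$ off $F$ along these paths, one point at a time. Again this does not change $G$ as a clasper for $J$.

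Now $G$ meets $F$ only in the arcs $a_i$. Surgery on $G$ re-embeds $F$ by inserting a clasp or a Borromean tangle in the bands that cross these arcs. This proves the first statement. The second holds because a link that misses $a_i$ misses the $i$th disk-leaf. The third follows by computing linking numbers, since those of the Borromean tangle are all zero.
\end{proof}

\subsection{The construction}

Let $P$ be the planar surface of Figure \ref{F: P}. It is an annulus with boundary circles $c_3$ and $c_6$, from which four small disks have been removed, two along each of two radial arcs. We index the six boundary circles modulo $6$, so that what remains of the radial arcs consists of six disjoint arcs $e_i$, with $e_i$ joining $c_i$ to $c_{i+1}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick,fill=gray!15] (0,0) ellipse (5.6 and 1.7);
\draw[thick,fill=white] (0,0) circle (0.8);
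\foreach \x in {-4,-2.4,2.4,4} \draw[thick,fill=white] (\x,0) circle (0.35);
\draw[dashed] (-5.6,0)--(-4.35,0) (-3.65,0)--(-2.75,0) (-2.05,0)--(-0.8,0);
\draw[dashed] (5.6,0)--(4.35,0) (3.65,0)--(2.75,0) (2.05,0)--(0.8,0);
\node at (-4,0) {$c_1$}; \node at (-2.4,0) {$c_2$}; \node at (0,0) {$c_3$};
\node at (2.4,0) {$c_4$}; \node at (4,0) {$c_5$}; \node at (0,2) {$c_6$};
\node at (-4.9,0.27) {$e_6$}; \node at (-3.2,0.27) {$e_1$}; \node at (-1.4,0.27) {$e_2$};
\node at (1.4,0.27) {$e_3$}; \node at (3.2,0.27) {$e_4$}; \node at (4.9,0.27) {$e_5$};
\end{tikzpicture}
\caption{The surface $P$.}\label{F: P}
\end{figure}

Let $F$ be the disjoint union of $n$ copies $P^1,\dots,P^n$ of $P$. We use a superscript $j$ for the circles and arcs of $P^j$, and we write $C_i=c_i^1\cup\dots\cup c_i^n$.

\begin{proposition}\label{P: hexagon}
Let $L_0$ and $L_1$ be $n$-component framed links with the same linking matrix. There is an embedding $F\subset S^3$ with the following properties:
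\begin{enumerate}
\item[\textup{(A)}] $C_3\cong L_0$, and $C_1\cup C_2$ is a $0$-framed unlink split from $C_3$;
\item[\textup{(B)}] $C_3\cong L_0$, and $C_4\cup C_5$ is a $0$-framed unlink split from $C_3$;
\item[\textup{(C)}] $C_6\cong L_1$, and $C_5\cup C_1$ is a $0$-framed unlink split from $C_6$;
\item[\textup{(D)}] $C_6\cong L_1$, and $C_2\cup C_4$ is a $0$-framed unlink split from $C_6$.
\end{enumerate}
Moreover, the components of $C_1$, $C_2$, $C_4$ and $C_5$ lie in the radical of the Seifert form of $F$.
\end{proposition}

\begin{proof}
Begin with the annuli that represent the framed link $L_0$, and remove four small disks from each. This is an embedding of $F$ for which $C_3$ and $C_6$ are both copies of $L_0$; we orient them in parallel. Conditions (A) and (B) hold, and so does the statement about the radical. We will make two series of changes, neither of which has any net effect on (A), (B) or the Seifert form.

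\medskip
\emph{Step 1: arranging \textup{(C)}.} Let $F^+$ be the surface obtained from $F$ by putting back the disks bounded by $C_1$ and $C_5$. Join $e_6^j$ to $e_1^j$ across the first of these disks to form an arc $f^j$ from $c_6^j$ to $c_2^j$. Similarly, join $e_5^j$ to $e_4^j$ to form an arc $g^j$ from $c_6^j$ to $c_4^j$. The arcs $f^j$ miss $C_3\cup C_4\cup C_5$, and the arcs $g^j$ miss $C_1\cup C_2\cup C_3$. Co-orient all of them by the direction of $C_6$.

The link $C_6$ can be turned into $L_1$, ignoring framings, by a sequence of crossing changes. We extend these over $F^+$ one at a time, using Lemma \ref{L: extend} with $J=C_6$. For a crossing change between $c_6^j$ and $c_6^k$ with $j\leq k$, we always use the arcs $f^j$ and $g^k$. Conditions (A) and (B) are preserved, since each of the two links concerned misses one of these arcs.

A crossing change of a component with itself alters its framing by $\pm2$, and the other crossing changes do not alter framings. So the framings of $C_6$ now differ from those of $L_1$ by even integers. We correct them by further crossing changes at small curls, which do not affect the link type, and we extend these over $F^+$ in the same way. Now $C_6\cong L_1$ as a framed link. The circles of $C_1\cup C_5$ still bound disjoint disks in the interior of $F^+$, so (C) holds.

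The total change in the Seifert form is
\[
\sum_{j\leq k}m_{jk}\bigl((f^j)^*\otimes(g^k)^*+(g^k)^*\otimes(f^j)^*\bigr)
\]
for some integers $m_{jk}$. Its value on $(c_6^j,c_6^k)$ is $m_{jk}$ if $j<k$ and $2m_{jj}$ if $j=k$. These values are zero, because $L_0$ and $L_1$ have the same linking matrix. Thus every $m_{jk}$ vanishes, and the Seifert form is the one we started with. We now discard the extra disks and return to $F$.

\medskip
\emph{Step 2: arranging \textup{(D)}.} Let $J=C_2\cup C_4\cup C_6$. By (A) and (B), each of $C_2$ and $C_4$ is a $0$-framed unlink, and by (C), $C_6\cong L_1$. The components of $C_2$ and $C_4$ lie in the radical of the Seifert form, so all linking numbers between the three sublinks are zero. By Lemma \ref{L: separate}, we can turn $J$ into the split union of $C_2$, $C_4$ and $C_6$ by $\Delta$-moves, none of which has all three of its strands in the same sublink.

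We extend these moves over $F$ one at a time, using Lemma \ref{L: extend}. Each arc $e_i^j$ has one end on $J$ and one end off $J$, so it is available for this purpose. Observe that
\begin{itemize}
\item the link $C_1\cup C_2\cup C_3$ of (A) misses all arcs of types $e_4$ and $e_5$,
\item the link $C_3\cup C_4\cup C_5$ of (B) misses all arcs of types $e_6$ and $e_1$, and
\item the link $C_5\cup C_6\cup C_1$ of (C) misses all arcs of types $e_2$ and $e_3$.
\end{itemize}
So a move preserves (A), (B) and (C) provided that its three arcs include one from each of these three pairs of types. The following table shows that we can always choose them in this way. In each case, the arc for a strand is taken in the copy of $P$ that contains the strand.
\[
\begin{array}{c|c}
\text{sublinks involved}&\text{arcs used}\\ \hline
C_2,\ C_4,\ C_6& e_2,\ e_4,\ e_6\\
C_2,\ C_2,\ C_4& e_1,\ e_2,\ e_4\\
C_2,\ C_2,\ C_6& e_1,\ e_2,\ e_5\\
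C_4,\ C_4,\ C_2& e_3,\ e_4,\ e_1\\
C_4,\ C_4,\ C_6& e_3,\ e_4,\ e_6\\
C_6,\ C_6,\ C_2& e_5,\ e_6,\ e_2\\
C_6,\ C_6,\ C_4& e_5,\ e_6,\ e_3
\end{array}
\]
The moves do not change the Seifert form, and in particular they do not change any framings. After the last move, $J$ is the split union of $L_1$ and two $0$-framed unlinks. This is condition (D).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: links}]
Embed $F$ as in Proposition \ref{P: hexagon}, and let
\[
N=S^3(C_3\cup C_1\cup C_2\cup C_4\cup C_5).
\]
By (A), (B) and Lemma \ref{L: ambient}, $N$ is a cross-section of $S^3(L_0)$. The linking matrix of this presentation is that of $L_0$ together with a zero block of size $4n$, which gives the stated formula for $H_1(N)$.

For each $j$, slide $c_3^j$ over $c_1^j$, $c_2^j$, $c_4^j$ and $c_5^j$ along arcs in $P^j$. All framings are induced by $P^j$, so these slides can be carried out within $P^j$, and the new curve again has the induced framing. This curve encloses the four holes as well as $c_3^j$, so it is parallel to $c_6^j$. Hence
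\[
N\cong S^3(C_6\cup C_5\cup C_1\cup C_2\cup C_4)
\]
as oriented manifolds. By (C), (D) and Lemma \ref{L: ambient}, $N$ is also a cross-section of $S^3(L_1)$.
\end{proof}

\end{document}
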